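\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\vc}{\mathbf{vec}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\ttr}{\mathtt{r}}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ro}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol \xi}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{As}[Th]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\title{A Moment Proof of the Dimension-free Bound\\
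for Structured Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Puchkin and Rakhuba proved a dimension-free bound on the Frobenius error of
the penalized permuted least squares estimate of a covariance matrix that is a
sum of Kronecker products. We give a short elementary proof of their theorem,
with the same assumptions and the stated numerical constants. The rearranged
noise matrix is tested against two independent Gaussian vectors, and one even
moment of the resulting scalar is estimated in two ways. Markov's inequality
then takes the place of the PAC-Bayesian argument.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that we observe independent copies $\bX_1, \dots, \bX_n$ of a centered
random vector $\bX \in \R^d$, $d = pq$, and wish to recover
$\Sigma = \E \bX \bX^\top$. For matrix-valued data, a common model is
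\begin{equation}
    \label{eq:model}
    \Sigma = \sum_{j = 1}^K \Phi_j \otimes \Psi_j,
\end{equation}
with nonzero symmetric positive semidefinite factors
$\Phi_j \in \R^{p \times p}$ and $\Psi_j \in \R^{q \times q}$. The sample
covariance
\[
    \widehat\Sigma = \frac1n \sum_{i = 1}^n \bX_i \bX_i^\top
\]
makes no use of this structure. A suitable permutation of the entries turns
\eqref{eq:model} into a matrix of rank at most $K$ \citep{vanloan93}, and
\citet{tsiligkaridis13} proposed to permute $\widehat\Sigma$ in the same way
and shrink its singular values. Their guarantee, for Gaussian data, depends on
$p^2 + q^2$. \citet{puchkin24} treated a wider class of distributions and
replaced $p$ and $q$ by the effective ranks of the factors.

The hard part of their theorem is a bound on the operator norm of the permuted
noise that involves the \emph{sum} of two effective dimensions rather than
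their product. They obtain it from a PAC-Bayesian variational inequality with
specially truncated Gaussian posteriors. A toy case shows how a high moment
can do the same job.

\begin{Ex}
Let the matrix $Z \in \R^{a \times b}$ and the vectors $\bg \in \R^a$,
$\bh \in \R^b$ be independent, with i.i.d.\ standard Gaussian entries.
Integrating $(\bg^\top Z \bh)^{2m}$ first over $\bg, \bh$ gives a lower bound,
and integrating first over $Z$ gives an upper bound (see \eqref{eq:lower} and
\eqref{eq:quadratic} below):
\[
    \big((2m - 1)!!\big)^2 \, \E \|Z\|^{2m}
    \leq \E (\bg^\top Z \bh)^{2m}
    \leq (2m - 1)!! \, (a + m - 1)^m (b + m - 1)^m .
\]
Since $(2m - 1)!! \geq (m / e)^m$, we get
$(\E \|Z\|^{2m})^{1/m} \leq e (a + m - 1)(b + m - 1) / m$. The right-hand side
is of order $ab$ for $m = 1$, but only of order $a + b$ for $m = a + b$.
\end{Ex}

\noindent\textbf{Contribution.}\quad
We show that this computation carries over to the model \eqref{eq:model}, with
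squared effective ranks in place of $a$ and $b$, and proves the main theorem
of \citet{puchkin24} in full. The argument needs no change of measure,
truncation, covering or chaining. The oracle inequality quoted in the original
proof is replaced by a few lines of linear algebra, so the proof is
self-contained.

\medskip

\noindent\textbf{Notation.}\quad
We write $\|A\|$, $\|A\|_\Fr$ and $\|A\|_*$ for the operator, Frobenius and
nuclear norms, and $\langle A, B \rangle = \Tr(A^\top B)$. The vector $\vc(A)$
lists the columns of $A$ one after another. A nonzero positive semidefinite
matrix $A$ has effective rank $\ttr(A) = \Tr(A) / \|A\|$. For a random
variable $Q$, we put $\|Q\|_{L^m} = (\E |Q|^m)^{1/m}$. The number
$(2m - 1)!! = 1 \cdot 3 \cdots (2m - 1)$ is the $2m$-th moment of a standard
Gaussian variable. The decomposition \eqref{eq:model} enters the bounds
through
\[
    S = \sum_{j = 1}^K \|\Phi_j\| \|\Psi_j\|,
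    \qquad
    \alpha = \max_{1 \leq j \leq K} \ttr(\Phi_j)^2,
    \qquad
    \beta = \max_{1 \leq j \leq K} \ttr(\Psi_j)^2 .
\]

\noindent\textbf{Paper structure.}\quad
Section~\ref{sec:main} states the theorem and relates our argument to earlier
work. Section~\ref{sec:theorem_proof} reduces the theorem to an operator norm
bound, which is proved in Section~\ref{sec:lemma_proof}.
Appendix~\ref{sec:auxiliary} recalls standard facts of matrix algebra.

\section{Main results}
\label{sec:main}

We begin with the permutation mentioned above.

\begin{Def}[rearrangement operator]
The operator $\ro : \R^{pq \times pq} \to \R^{p^2 \times q^2}$ is the linear
map such that $\ro(A \otimes B) = \vc(A) \vc(B)^\top$ for all
$A \in \R^{p \times p}$ and $B \in \R^{q \times q}$.
\end{Def}

Taking matrix units for $A$ and $B$, we see that $\ro$ only moves entries to
new positions. It is therefore invertible and preserves inner products. In
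particular,
\begin{equation}
    \label{eq:duality}
    \vc(A)^\top \ro(M) \, \vc(B) = \langle M, A \otimes B \rangle
    \quad \text{for all } M \in \R^{d \times d}.
\end{equation}
For $\lambda > 0$, the penalized permuted least squares estimate is
\begin{equation}
    \label{eq:estimate}
    \widetilde\Sigma = \ro^{-1}(\widetilde R),
    \qquad
    \widetilde R = \argmin_{Z \in \R^{p^2 \times q^2}}
    \Big\{ \big\| Z - \ro(\widehat\Sigma) \big\|_\Fr^2 + \lambda \|Z\|_* \Big\}.
\end{equation}
If $\ro(\widehat\Sigma) = \sum_j \sigma_j \bu_j \bv_j^\top$ is a singular value
decomposition with $\sigma_1 \geq \sigma_2 \geq \dots$, then the minimizer is
\begin{equation}
    \label{eq:soft}
    \widetilde R = \sum_j (\sigma_j - \lambda / 2)_+ \, \bu_j \bv_j^\top .
\end{equation}
This well-known formula \citep{cai10} is verified in
Appendix~\ref{sec:auxiliary}. The condition on the distribution is that of
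\citet{puchkin24}.

\begin{As}
\label{as:mgf}
For some $\omega > 0$, the vector $\bxi = \Sigma^{-1/2} \bX$ obeys
\[
    \log \E \exp\big\{ \bxi^\top V \bxi - \Tr(V) \big\} \leq \omega^2 \|V\|_\Fr^2
    \quad \text{whenever } V \in \R^{d \times d}
    \text{ and } \|V\|_\Fr \leq 1 / \omega .
\]
\end{As}

If $\Sigma$ is singular, $\bxi$ may be any random vector that satisfies this
inequality and $\bX = \Sigma^{1/2} \bxi$.

\begin{Th}
\label{th:main}
Let \eqref{eq:model} and Assumption~\ref{as:mgf} hold. Suppose that
$\delta \in (0, 1)$ and $\lambda$ satisfy
\begin{equation}
    \label{eq:conditions}
    t := \frac{\alpha + \beta}2 + \log\frac4\delta \leq n
    \qquad \text{and} \qquad
    \lambda \geq 2 \omega S \sqrt{\frac{13 \, t}n}.
\end{equation}
Then the estimate \eqref{eq:estimate} satisfies
\[
    \big\| \widetilde\Sigma - \Sigma \big\|_\Fr^2
    \leq \frac{5 \lambda^2 K}4 < \frac{3 \lambda^2 K}2
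\]
with probability at least $1 - \delta$.
\end{Th}

With the bound $3 \lambda^2 K / 2$, this is Theorem~2.5 of \citet{puchkin24}.
To our knowledge, theirs is the only earlier proof of it. Following the
approach of \citet{zhivotovskiy24}, they apply the PAC-Bayesian inequality to
Gaussian posteriors restricted by three constraints. This calls for a lower
bound on the normalizing constant, a uniform bound on the variance proxy over
the support, and a computation of the Kullback--Leibler divergence. They
conclude with Theorem~2 of \citet{tsiligkaridis13}. None of these ingredients
is needed below. \citet{patarusau25} later refined the original analysis for a
tensor-train model, with $\|\Sigma\|$ in place of $S$. Their main theorem
concerns a different estimate and assumes lower bounds on singular values.

Bounding a norm by moments of random linear functionals is a known idea; see,
for instance, \citet{barvinok02}. Two recent papers are closest to our
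argument. \citet{bahmani25} develops the idea as an alternative to
PAC-Bayesian bounds. He combines it with a moment inequality of the type
\eqref{eq:quadratic} and recovers, up to constants, Zhivotovskiy's bound for
sums of positive semidefinite matrices. \citet{dartois26} apply it to
injective norms of random tensors, and our inequality \eqref{eq:lower} is the
matrix case of their Lemma~2.2. What we add is the application to the
rearranged sample covariance. The key point is that the factorization
\eqref{eq:factorization}, which \citet[Appendix~D]{puchkin24} use only to
compute an expectation, controls all moments of the variance proxy. This makes
truncation unnecessary, and it is accurate enough to give the constant $13$.

\begin{Rem}
Two numerical factors appear to be dropped in the arXiv text of
\citet{puchkin24}. The factor $4$ in the first display of their Appendix~E is
not carried through, and the choice of $\nu$ at the end of their Section~4
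yields twice the bound displayed there. Restoring both would turn $13$ into
$208$. The proof below confirms the theorem with the constants they state.
\end{Rem}

\section{Proof of Theorem \ref{th:main}}
\label{sec:theorem_proof}

Put $R = \ro(\Sigma)$, $\widehat R = \ro(\widehat\Sigma)$ and
$\Delta = \widehat R - R$. By \eqref{eq:model}, $\rank(R) \leq K$. The first
lemma is deterministic. With $(1 + \sqrt2)^2 / 4$ in place of $5/4$, it follows
from the oracle inequality of \citet{tsiligkaridis13}; see also
\citet{koltchinskii11}. We prove it directly.

\begin{Lem}
\label{lem:threshold}
If $\|\Delta\| \leq \lambda / 2$, then
$\|\widetilde R - R\|_\Fr^2 \leq 5 \lambda^2 K / 4$.
\end{Lem}

\begin{proof}
By \eqref{eq:soft}, $\|\widetilde R - \widehat R\| \leq \lambda / 2$, and so
$\|\widetilde R - R\| \leq \lambda$. Since $\rank(R) \leq K$, the min-max
principle gives $\sigma_j \leq \|\Delta\| \leq \lambda / 2$ for $j > K$. Hence
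\[
    \widetilde R = \widehat R \, T,
    \quad \text{where} \quad
    T = \sum_{j : \, \sigma_j > \lambda / 2}
    \Big( 1 - \frac{\lambda}{2 \sigma_j} \Big) \bv_j \bv_j^\top
    \quad \text{satisfies} \quad \|T\|_\Fr^2 \leq K .
\]
Let $P$ be the orthogonal projector onto the column space of $R$. Then
$\|P\|_\Fr^2 \leq K$ and $(I - P) R = 0$, so
$(I - P)(\widetilde R - R) = (I - P) \Delta T$. By Pythagoras' theorem,
\[
    \|\widetilde R - R\|_\Fr^2
    = \|P (\widetilde R - R)\|_\Fr^2 + \|(I - P) \Delta T\|_\Fr^2
    \leq K \lambda^2 + \frac{K \lambda^2}4 . \qedhere
\]
\end{proof}

The second lemma, proved in Section~\ref{sec:lemma_proof}, controls the noise.

\begin{Lem}
\label{lem:noise}
Under the conditions of Theorem~\ref{th:main}, we have
$\|\Delta\| \leq \omega S \sqrt{13 \, t / n}$ with probability at least
$1 - \delta$.
\end{Lem}

On this event, $\|\Delta\| \leq \lambda / 2$ by \eqref{eq:conditions}. Since
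$\|\widetilde\Sigma - \Sigma\|_\Fr = \|\widetilde R - R\|_\Fr$ and
$\lambda > 0$, the theorem follows from Lemma~\ref{lem:threshold}. \qed

\section{Proof of Lemma \ref{lem:noise}}
\label{sec:lemma_proof}

Set $m = \lceil t \rceil$. As $n$ is an integer and $0 < t \leq n$, we have
$1 \leq m \leq n$. Let $G \in \R^{p \times p}$ and $H \in \R^{q \times q}$ have
i.i.d.\ standard Gaussian entries and be independent of each other and of the
sample. Write $\bg = \vc(G)$ and $\bh = \vc(H)$. We bound
$\E (\bg^\top \Delta \bh)^{2m}$ from below and from above. The integrand is
nonnegative, so we may integrate in any order.

\medskip

\noindent\textbf{Step 1: a lower bound.}\quad
Condition on the sample, and let $\bv$ be a leading unit right singular vector
of $\Delta$, so that $\|\Delta \bh\| \geq \|\Delta\| \, |\bv^\top \bh|$. Given
$\bh$, the variable $\bg^\top \Delta \bh$ is centered Gaussian with variance
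$\|\Delta \bh\|^2$. Since $\bv^\top \bh$ is standard Gaussian,
\begin{equation}
    \label{eq:lower}
    \E_{\bg, \bh} (\bg^\top \Delta \bh)^{2m}
    = (2m - 1)!! \; \E_{\bh} \|\Delta \bh\|^{2m}
    \geq \big( (2m - 1)!! \big)^2 \, \|\Delta\|^{2m}.
\end{equation}

\noindent\textbf{Step 2: averaging over the sample.}\quad
Now condition on $G$ and $H$, and put
$W = \Sigma^{1/2} (G \otimes H) \Sigma^{1/2}$. Write
$\bX_i = \Sigma^{1/2} \bxi_i$, where the $\bxi_i$ are independent copies of
$\bxi$. By \eqref{eq:duality},
\[
    \bg^\top \Delta \bh
    = \big\langle \widehat\Sigma - \Sigma, \, G \otimes H \big\rangle
    = \frac1n \sum_{i = 1}^n \big( \bxi_i^\top W \bxi_i - \Tr(W) \big).
\]
If $W \neq 0$, the matrices $V = \pm \sqrt{m / n} \; W / (\omega \|W\|_\Fr)$
are admissible in Assumption~\ref{as:mgf}, because $m \leq n$. By
independence,
\[
    \E_{\bX} \cosh\left( \frac{\sqrt{mn} \; \bg^\top \Delta \bh}{\omega \|W\|_\Fr} \right)
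    \leq e^{n \omega^2 \|V\|_\Fr^2} = e^m .
\]
Using $x^{2m} \leq (2m)! \cosh x$, we obtain
\begin{equation}
    \label{eq:upper}
    \E_{\bX} (\bg^\top \Delta \bh)^{2m}
    \leq (2m)! \left( \frac{e \, \omega^2 \|W\|_\Fr^2}{mn} \right)^m .
\end{equation}
This also holds for $W = 0$, when both sides vanish.

\medskip

\noindent\textbf{Step 3: averaging over the Gaussian matrices.}\quad
Consider first a form $Q = \bg^\top C \bg$ with $C$ symmetric positive
semidefinite. Apply Gaussian integration by parts,
$\E \, \bg^\top F(\bg) = \E \operatorname{div} F(\bg)$, to the polynomial map
$F(\bg) = Q^\ell C \bg$. As $\|C \bg\|^2 \leq \|C\| Q$, for every integer
$\ell \geq 1$ we have
\[
    \E Q^{\ell + 1}
    = \Tr(C) \, \E Q^\ell + 2 \ell \, \E \big[ Q^{\ell - 1} \|C \bg\|^2 \big]
    \leq \big( \Tr(C) + 2 \ell \|C\| \big) \, \E Q^\ell .
\]
Iterating from $\E Q = \Tr(C)$ and using the AM--GM inequality, we get
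\begin{equation}
    \label{eq:quadratic}
    \|Q\|_{L^m}
    \leq \prod_{\ell = 0}^{m - 1} \big( \Tr(C) + 2 \ell \|C\| \big)^{1/m}
    \leq \Tr(C) + (m - 1) \|C\| .
\end{equation}
By \eqref{eq:model} and the identities \eqref{eq:kronecker}, $\|W\|_\Fr^2$ is a
sum of products of two independent forms of this kind:
\begin{align}
    \|W\|_\Fr^2
    &= \Tr\big( (G \otimes H)^\top \Sigma \, (G \otimes H) \, \Sigma \big)
    = \sum_{j, k = 1}^K \Tr(G^\top \Phi_k G \Phi_j) \, \Tr(H^\top \Psi_k H \Psi_j)
    \notag \\
    &= \sum_{j, k = 1}^K \bg^\top (\Phi_j \otimes \Phi_k) \bg
    \; \cdot \; \bh^\top (\Psi_j \otimes \Psi_k) \bh .
    \label{eq:factorization}
\end{align}
The matrix $\Phi_j \otimes \Phi_k$ has norm $\|\Phi_j\| \|\Phi_k\|$ and trace
at most $\alpha \|\Phi_j\| \|\Phi_k\|$. The same is true of
$\Psi_j \otimes \Psi_k$, with $\Psi$ and $\beta$ in place of $\Phi$ and
$\alpha$. The triangle inequality in $L^m$, independence and
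\eqref{eq:quadratic} now give
\begin{align}
    \big\| \|W\|_\Fr^2 \big\|_{L^m}
    &\leq \sum_{j, k = 1}^K \|\Phi_j\| \|\Phi_k\| (\alpha + m - 1)
    \cdot \|\Psi_j\| \|\Psi_k\| (\beta + m - 1)
    \notag \\
    &= S^2 (\alpha + m - 1)(\beta + m - 1).
    \label{eq:proxy}
\end{align}

\noindent\textbf{Step 4: Markov's inequality.}\quad
Together, \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:proxy} show that
\[
    \E \|\Delta\|^{2m}
    \leq c_m \left( \frac{e \, \omega^2 S^2 (\alpha + m - 1)(\beta + m - 1)}{mn} \right)^m,
    \qquad
    c_m = \frac{(2m)!}{\big( (2m - 1)!! \big)^2} = \prod_{i = 1}^m \frac{2i}{2i - 1}.
\]
The factors with $i \leq 3$ have product at most $16/5$, and each later factor
is at most $8/7$. Thus $c_m \leq \frac{16}5 (8/7)^m$. Put
$L = \log(4 / \delta)$. Since $(\alpha + \beta) / 2 = t - L$ and
$m - 1 \leq t$, the AM--GM inequality and $1 - x \leq e^{-x}$ yield
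\[
    \sqrt{(\alpha + m - 1)(\beta + m - 1)} \leq 2t - L \leq 2t \, e^{-L / (2t)}.
\]
Finally, by Markov's inequality, $t \leq m$ and $4e / 13 < 7 / 8$,
\[
    \p\left( \|\Delta\|^2 > \frac{13 \, \omega^2 S^2 t}n \right)
    \leq c_m \left( \frac{4e}{13} \cdot \frac tm \cdot e^{-L / t} \right)^m
    \leq c_m \left( \frac78 \right)^m e^{-L}
    \leq \frac{16}5 \cdot \frac\delta4 < \delta .
\]
This proves the lemma. \qed

\section{Conclusion and open problems}

The theorem of \citet{puchkin24} follows from a single moment of the bilinear
form $\bg^\top \Delta \bh$. Assumption~\ref{as:mgf} is used only to obtain
\eqref{eq:upper}, so the conclusion holds for any distribution that satisfies
this inequality, for all $G$ and $H$, at the one order $m = \lceil t \rceil$.
The quantity $S$ comes from the triangle inequality in \eqref{eq:proxy}. We do
not know whether an equally short argument gives bounds in terms of
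$\|\Sigma\|$ and the partial traces of $\Sigma$, like those of
\citet{patarusau25}. The questions of \citet{puchkin24} on minimax optimality
and on the operator norm of $\widetilde\Sigma - \Sigma$ are not addressed
here.

\appendix

\section{Auxiliary results: Kronecker products and soft thresholding}
\label{sec:auxiliary}

For square matrices of compatible sizes, we use the textbook identities
\begin{equation}
    \label{eq:kronecker}
    \begin{gathered}
        (A \otimes B)(C \otimes D) = AC \otimes BD,
        \qquad
        (A \otimes B)^\top = A^\top \otimes B^\top,
        \\
        \Tr(A \otimes B) = \Tr(A) \Tr(B),
        \qquad
        \vc(U)^\top (A \otimes B) \, \vc(U) = \Tr(U^\top B U A^\top).
    \end{gathered}
\end{equation}
For symmetric $A$ and $B$, the eigenvalues of $A \otimes B$ are the pairwise
products of their eigenvalues. Hence $\|A \otimes B\| = \|A\| \|B\|$, and
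$A \otimes B$ is positive semidefinite when both factors are.

To verify \eqref{eq:soft}, define $\widetilde R$ by that formula and put
$D = \ro(\widehat\Sigma) - \widetilde R
= \sum_j \min\{\sigma_j, \lambda / 2\} \, \bu_j \bv_j^\top$. Then
$2 \|D\| \leq \lambda$ and
$2 \langle D, \widetilde R \rangle = \lambda \|\widetilde R\|_*$. If $f$
denotes the objective in \eqref{eq:estimate}, then for every $Z$,
\[
    f(Z) - f(\widetilde R)
    = \|Z - \widetilde R\|_\Fr^2 + \lambda \|Z\|_* - 2 \langle D, Z \rangle
    \geq \|Z - \widetilde R\|_\Fr^2 ,
\]
because $\langle D, Z \rangle \leq \|D\| \|Z\|_*$. Thus $\widetilde R$ is the
unique minimizer.

\end{document}
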